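\documentclass{amsart}
\usepackage{amssymb,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{fact}{Fact}

\newcommand{\tuple}[1]{\langle #1 \rangle}
\newcommand{\tv}[1]{\llbracket #1 \rrbracket}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\IKP}{\mathrm{IKP}}
\newcommand{\IKPm}{\mathrm{IKP}^{-\mathrm{Inf}}}
\newcommand{\CZFP}{\mathrm{CZF}+\mathrm{Powerset}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\DD}{\mathfrak{D}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\dd}{def}
\DeclareMathOperator{\Df}{Df}
\DeclareMathOperator{\pad}{pad}
\DeclareMathOperator{\code}{code}
\DeclareMathOperator{\val}{val}

\title{Antichains of constructible stages in intuitionistic set theory}
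\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03E70; Secondary: 03E10, 03E45, 03F55}

\begin{document}

\begin{abstract}
The constructible universe can be generated by first-order definability, giving a class $L$, or by fundamental operations, giving a class $\LL$. Wang proved in $\IKP$ that if there are two incomparable ordinals, then $\Ord\subseteq L$ is equivalent to $V=L$. We show that for $\LL$ both sides of this equivalence are theorems: $\IKP$ proves $\Ord\subseteq\LL$ outright, and two incomparable ordinals imply $V=\LL$. We also describe $\LL$ exactly in terms of $L$ and remove the hypothesis from Wang's theorem, showing that $\Ord\subseteq L$ is always equivalent to $L=\LL$. Finally, the two classes can differ: it is consistent with $\CZFP$ that $V=\LL$ while some ordinal does not belong to $L$.
\end{abstract}

\maketitle

\section{Introduction}

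This paper asks how much of the universe is constructible when excluded middle is not available. Our base theory is $\IKP$, which consists of extensionality, empty set, pairing, union, strong infinity, set induction, $\Delta_0$-separation and $\Delta_0$-collection. The constructible universe has two presentations in this setting. Lubarsky \cite{lub93} uses the set $\dd(A)$ of subsets of $\tuple{A;\in}$ that are first-order definable with parameters. Matthews and Rathjen \cite{mr}, following G\"odel and Barwise, use the set $\DD(A)$ obtained from $A\cup\{A\}$ by one round of finitely many fundamental operations. The two hierarchies are
\[L_\alpha=\bigcup_{\beta\in\alpha}\dd(L_\beta),\qquad \LL_\alpha=\bigcup_{\beta\in\alpha}\DD(\LL_\beta),\]
and we write $L$ and $\LL$ for their unions over the class $\Ord$ of \emph{ordinals}, that is, of transitive sets of transitive sets.

The classical proof that every ordinal is constructible relies on trichotomy. Writing $x^+=x\cup\{x\}$, we call two ordinals \emph{comparable}, $\alpha\sim\beta$, if $\alpha\in\beta^+\lor\beta\in\alpha^+$, and \emph{incomparable}, $\alpha\perp\beta$, if $\neg\,\alpha\sim\beta$. Wang \cite{wang25} records the intuitionistic provability of $\Ord\subseteq L$ as a long-standing problem, and proves in $\IKP$ that
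\[\exists\alpha,\beta\in\Ord\ \alpha\perp\beta\ \rightarrow\ (\Ord\subseteq L\leftrightarrow V=L).\]
Our main result is the following.

\begin{theorem}[$\IKP$]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] $\Ord\subseteq\LL$.
\item[(ii)] If there are ordinals $\alpha\perp\beta$, then $V=\LL$.
\item[(iii)] For every set $x$, we have $x\in\LL$ if and only if there are ordinals $\alpha,\beta$ such that $\alpha\sim\beta\rightarrow x\in L$.
\item[(iv)] $\Ord\subseteq L$ if and only if $L=\LL$.
\end{enumerate}
Parts \textup{(i)} and \textup{(ii)} do not need the axiom of infinity.
\end{theorem}

By (i), $\LL$ is the least transitive model of $\IKP$ containing all ordinals, just as it is classically. Parts (iii) and (iv) say exactly what $\Ord\subseteq L$ means, with no assumption on the ordinals. Wang's theorem is the special case of (iv) in which (ii) applies.

The classes $L$ and $\LL$ are usually identified; see for instance the first footnote of \cite{wang26}. Our second result, proved in $\mathrm{ZFC}$, shows that this identification can fail, and that (i) and (ii) are not provable for $L$. Let $\mathrm{IZF}^-$ be $\IKP$ with full separation and collection.

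\begin{theorem}\label{thm:model}
Each of $\mathrm{IZF}^-$ and $\CZFP$ is consistent with the statement that there are two incomparable ordinals, a set $r\subseteq\omega$ with $\neg\,r\in L$, and an ordinal $\gamma$ with $\neg\,\gamma\in L$. Hence each is consistent with $L\neq\LL=V$.
\end{theorem}

In \cite{wang25}, a set is coded by the union of the successors of part of an antichain of ordinals, and $\Ord\subseteq L$ is needed to make the code constructible. A union of stages of the hierarchy is constructible automatically. Coding of this kind has been used in particular models by Lubarsky \cite{lub02} and by Wang \cite{wang26}, who obtains $V=L$ in a realisability model from subcountability and a specially constructed countable antichain. We shall build arbitrarily large antichains of stages of $\LL$ in $\IKP$ itself. They are antichains only up to an instance of excluded middle, which we carry along as an extra disjunct in the manner of Friedman's translation \cite{friedman}. Theorem~\ref{thm:model} rests on the opposite phenomenon: in a suitable Kripke model, the levels of $L$ are initial segments of a well-quasi-order.

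\section{Antichains of stages}

In this section we work in $\IKPm$, that is, $\IKP$ without infinity. This theory proves strong $\Sigma$-collection and $\Sigma$-recursion \cite[section 2]{mr}. We write $\TC(b)$ for the least transitive superset of $b$. By set induction, $b\notin\TC(b)$.

A \emph{truth value} is a subset of $1$. We put $\tv{\varphi}=\{z\in1:\varphi\}$ for $\Delta_0$-formulae $\varphi$, and $A|p=\{z\in A:p=1\}$ for truth values $p$. Notice that $p\in2$ is the instance of excluded middle for $p$.

The fundamental operations of \cite[section 4]{mr} take arguments $x,y$ to the following values, which we sort into four groups:
\begin{enumerate}
\item[(F1)] $\{x,y\}$;
\item[(F2)] $x\cap\bigcap y$, \ $x\setminus y$, \ $\bigcup x$, \ $\dom x$, \ $\ran x$, \ and\\ $\{z\in x:\exists u,v\,(y=\tuple{u,v}\land(z\in u\rightarrow z\in v))\}$;
\item[(F3)] $x\times y$, \ $\{\tuple{v,u}\in y\times x:u=v\}$, \ $\{\tuple{v,u}\in y\times x:u\in v\}$,\\ $\{\tuple{u,\tuple{v,w}}:\tuple{u,v}\in x,\ w\in y\}$, \ $\{\tuple{u,\tuple{w,v}}:\tuple{u,v}\in x,\ w\in y\}$;
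\item[(F4)] $\{\{u:\tuple{z,u}\in x\}:z\in y\}$.
\end{enumerate}
The set $\DD(b)$ consists of the members of $b^+$ and all these values for $x,y\in b^+$. We use the following result of \cite[section 5]{mr}.

\begin{fact}
$\IKPm$ proves that $\LL$ is transitive and satisfies each axiom of $\IKPm$.
\end{fact}

Consider a $\Sigma$-definable operation that is provably defined on all arguments satisfying some $\Delta_0$-condition. By $\Sigma$-replacement in $\LL$ and upward absoluteness, its restriction to any set of such arguments in $\LL$ belongs to $\LL$. We shall use this, together with $\Delta_0$-separation in $\LL$, without further comment. The sets $\LL_\alpha$ will be called \emph{stages}.

\begin{lemma}\label{lem:stages}
The union of any set of stages is a stage. If $A$ is a stage and $p$ is a truth value, then $\DD(A)$ and $A|p$ are stages. All stages and truth values belong to $\LL$, and every set $x\subseteq\LL$ is included in a stage.
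\end{lemma}

\begin{proof}
For a set $s$ of ordinals, $\bigcup_{\beta\in s}\LL_\beta=\LL_{\bigcup s}$. With strong $\Sigma$-collection, this gives the first and last claims. Next, $\LL_\beta\in\DD(\LL_\beta)=\LL_{\beta^+}$, and $A|p$ is the union of $\{B\in\{A\}:p=1\}$. Finally, $p=1\cap(\LL_1|p)$.
\end{proof}

We always have $\{b\}\in\DD(b)$. The next two lemmas will let us tell this singleton apart from the others in $\DD(b)$.

\begin{lemma}\label{lem:singleton}
Suppose that $\{a\}\in\DD(b)$. Then either $a=b$, or $b$ is inhabited and
\[\varnothing\notin a\ \lor\ a\subseteq\textstyle\bigcup\TC(b).\]
\end{lemma}

\begin{proof}
The second alternative holds whenever $a\in\TC(b)$, and every member of $b^+$ is a subset of $\TC(b)$. This settles the case $\{a\}\in b^+$. Now let $\{a\}$ be the value of a fundamental operation at $x,y\in b^+$.

For (F1) we get $a=x$, so $a=b$ or $a\in b$. The values in (F2) are subsets of $\TC(b)$, so $a\in\TC(b)$. For (F3) and (F4), an inhabited value makes $y$, and hence $b$, inhabited. In (F3), $a$ is an ordered pair, so $\varnothing\notin a$. In (F4), $a=\{u:\tuple{z,u}\in x\}$ for some $z$, and each $u\in a$ satisfies $u\in\{z,u\}\in\TC(b)$.
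\end{proof}

\begin{lemma}\label{lem:top}
For every set $Y$, we have $\neg\,\DD(Y)\subseteq\bigcup\TC(\DD(Y))$.
\end{lemma}

\begin{proof}
Let $t=\TC(\DD(Y))$, and write $\bigcup^5$ for the fivefold union. Inspecting (F1)--(F4) gives $\bigcup^5\DD(Y)\subseteq\TC(Y)$, the worst case being the sets of triples. Hence $\bigcup^5t\subseteq\TC(Y)$. If $\DD(Y)\subseteq\bigcup t$, then $t=\DD(Y)\cup\bigcup t=\bigcup t$. This yields $Y\in t=\bigcup^5t\subseteq\TC(Y)$, which is impossible.
\end{proof}

For a truth value $p$, let $X_1\approx_pX_2$ stand for
\[p=0\ \lor\ \bigl(\forall z\in X_1\,(z\in X_2\lor p=1)\land\forall z\in X_2\,(z\in X_1\lor p=1)\bigr).\]
This is an equivalence relation, and it holds between all sets if $p\in2$. For $X\subseteq Y$, put
\[\pad_Y(X,p)=X\cup(\DD(Y)|p).\]
The padded sets form an antichain in the following sense.

\begin{proposition}\label{prop:antichain}
Let $\varnothing\in Y$ and $X_1,X_2\subseteq Y$, and let $p,q$ be truth values. If
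\[\{\pad_Y(X_1,p)\}\in\DD(\pad_Y(X_2,q)),\]
then either $p=0$, or $p=q$ and $X_1\approx_pX_2$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:singleton} to $a=\pad_Y(X_1,p)$ and $b=\pad_Y(X_2,q)$. Suppose first that $a=b$. Since $Y\notin Y$, we have $Y\in a\leftrightarrow p=1$ and $Y\in b\leftrightarrow q=1$. So $p=q$, and then $X_1\approx_pX_2$ follows from $a=b$.

Suppose instead that $\varnothing\notin a$ or $a\subseteq\bigcup\TC(b)$. If $p=1$, then $a=\DD(Y)$ and $b\subseteq\DD(Y)$, so we contradict either $\varnothing\in Y$ or Lemma~\ref{lem:top}. Hence $p=0$.
\end{proof}

For a set $S$ of subsets of $Y$, define
\[\code_Y(S,p)=\bigcup_{X\in S}\DD(\pad_Y(X,p)).\]
By Lemma~\ref{lem:stages}, this is a stage whenever $Y$ and all members of $S$ are stages.

\begin{corollary}\label{cor:code}
Let $\varnothing\in Y$, and let $S_1,S_2$ be inhabited sets of subsets of $Y$. If $\code_Y(S_1,p)\approx_p\code_Y(S_2,p)$, then each member of either set is $\approx_p$-equivalent to a member of the other.
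\end{corollary}

\begin{proof}
Let $X\in S_1$. Then $\{\pad_Y(X,p)\}\in\code_Y(S_1,p)$, so either $p\in2$ or this singleton lies in $\code_Y(S_2,p)$. In the first case any member of $S_2$ will do. In the second, use Proposition~\ref{prop:antichain}. The other direction is symmetric.
\end{proof}

To pass from stages to arbitrary members of $\LL$, fix a primitive recursive enumeration $t_0,t_1,\ldots$ of the terms built from variables $v_0,v_1,\ldots$ and the fundamental operations. An \emph{expression} is a pair $e=\tuple{k,s}$ of a natural number and a finite sequence; this is a $\Delta_0$-notion. Let $\val(e)$ be the value of $t_k$ when $v_i$ is $s_i$ for $i<|s|$, and $\varnothing$ for other $i$. By induction on $\alpha$, every member of $\LL_\alpha$ is the value of an expression whose entries $s_i$ have the form $\LL_\beta$ with $\beta\in\alpha$.

\begin{proposition}\label{prop:cover}
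Let $x\subseteq\LL$ be a set and let $D$ be a set of truth values. Then there is $x^*\in\LL$ such that
\[x\subseteq x^*\qquad\text{and}\qquad\forall z\in x^*\,(z\in x\lor D\subseteq2).\]
\end{proposition}

\begin{proof}
By strong $\Sigma$-collection, $x=\{\val(e):e\in S\}$ for a set $S$ of expressions whose entries are stages. As $S\subseteq\LL$, it is included in the set $I\in\LL$ of all expressions in some stage. Enlarging $D$ only strengthens the claim. So by Lemma~\ref{lem:stages} we may assume that $D$ contains $\tv{e\in S}$ for every $e\in I$, and that it is the set of all truth values in some stage. In particular, $D\in\LL$.

For $e=\tuple{k,s}\in I$ and $p\in D$, let $P(e,p)$ consist of the pairs
\[\tuple{\LL_0,\LL_k},\qquad\tuple{\LL_{2i+1},s_i},\qquad\tuple{\LL_{2i+2},\DD(s_i|p)}\qquad(i<|s|).\]
Imitating Kuratowski pairs, put
\begin{align*}
(u,v)_p&=\code_{Y_1}\bigl(\{\code_{Y_0}(\{u\},p),\ \code_{Y_0}(\{u,v\},p)\},\,p\bigr),\\
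c(e,p)&=\code_{Y_2}\bigl(\{(u,v)_p:\tuple{u,v}\in P(e,p)\},\,p\bigr),\\
B&=\bigcup_{p\in D}\code_{Y_3}\bigl(\{c(e,p):e\in S\},\,p\bigr).
\end{align*}
Here $Y_0,\ldots,Y_3$ are stages containing $\varnothing$, chosen in turn. For $j<3$, we require $Y_j$ to include every set that is padded with it as $e$ ranges over $I$ and $p$ over $D$. We require $Y_3$ to include every $c(e,p)$ with $e\in I$ and $p\in D$. At each step the sets to be included belong to $\LL$, so Lemma~\ref{lem:stages} provides such a stage.

We claim that for $e,f\in I$ and $p\in D$,
\begin{equation}\label{eq:inj}
c(e,p)\approx_pc(f,p)\ \rightarrow\ e=f\lor p\in2.
\end{equation}
If $(u,v)_p\approx_p(\tilde u,\tilde v)_p$, then two applications of Corollary~\ref{cor:code} give
\[u\approx_p\tilde u,\qquad v\approx_p\tilde u\lor v\approx_p\tilde v,\qquad\tilde v\approx_pu\lor\tilde v\approx_pv,\]
and hence $v\approx_p\tilde v$. So, by a third application, the hypothesis of \eqref{eq:inj} makes every pair in $P(e,p)$ componentwise equivalent to a pair in $P(f,p)$, and conversely. Moreover, $\LL_i\approx_p\LL_j$ implies $i=j\lor p\in2$ for natural numbers $i,j$, since $i<j$ gives $\LL_i\in\LL_j\setminus\LL_i$.

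Write $e=\tuple{k,s}$ and $f=\tuple{l,t}$. A fixed disjunct can be pulled out of a finite conjunction. So either $p\in2$, or $k=l$, $|s|=|t|$, and for all $i<|s|$,
\[s_i\approx_pt_i\qquad\text{and}\qquad\DD(s_i|p)\approx_p\DD(t_i|p).\]
The second equivalence gives $p\in2$ or $\{s_i|p\}\in\DD(t_i|p)$. Since $t_i|p$ is inhabited only if $p=1$, Lemma~\ref{lem:singleton} yields $p\in2$ or $s_i|p=t_i|p$. In the latter case $p=1$ implies $s_i=t_i$, so the first equivalence gives $p=0$ or $s_i=t_i$. Pulling out the disjunct $p\in2$ once more proves \eqref{eq:inj}.

The entries of expressions in $S$ are stages, so $B$ is a stage. Therefore
\[S^*=\{e\in I:\forall p\in D\ \{\pad_{Y_3}(c(e,p),p)\}\in B\}\]
belongs to $\LL$, and clearly $S\subseteq S^*$. If $e\in S^*$, then Proposition~\ref{prop:antichain} and \eqref{eq:inj} give
\[\forall p\in D\,(e\in S\lor p\in2).\]
Taking $p=\tv{e\in S}$ shows that $e\in S\lor e\notin S$. In the second case the same formula says that $D\subseteq2$. Thus $x^*=\{\val(e):e\in S^*\}$ is as required.
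\end{proof}

\section{The extent of \texorpdfstring{$\LL$}{L}}

Comparability of ordinals can be translated into statements of the form $D\subseteq2$ and back. For an ordinal $\delta$, let $D_\delta=\{\tv{\xi\in\eta}:\xi,\eta\in\delta\}$. The second half of the next lemma comes from \cite[Proposition 1]{wang25}.

\begin{lemma}\label{lem:linear}
If $D_\delta\subseteq2$, then any two members of $\delta$ are comparable. For any set $D$ of truth values, $2\cup D$ is an ordinal, and $2\sim2\cup D$ implies $D\subseteq2$.
\end{lemma}

\begin{proof}
We prove $\xi\sim\eta$ for $\xi,\eta\in\delta$ by induction on $\xi$ with a side induction on $\eta$. By decidability we may assume $\xi\notin\eta$ and $\eta\notin\xi$. Each $\zeta\in\xi$ is comparable with $\eta$, and $\eta\in\zeta^+$ would give $\eta\in\xi$. So $\xi\subseteq\eta$, and symmetrically $\eta\subseteq\xi$.

The members of $2\cup D$ are subsets of $1$ and include $0$ and $1$. So it is an ordinal which neither belongs to $2$ nor has $2$ as a member.
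\end{proof}

The next two lemmas are needed only for part (iii) of the theorem, and we prove them in $\IKP$. Recall that $L$ is transitive and satisfies $\IKP$. This is verified directly, as in \cite{lub93}, without reference to $\LL$: the sets $L_\alpha$ are transitive members of $L$, every subset of $L$ is included in one of them, and $\omega=\Ord\cap L_\omega$.

\begin{lemma}\label{lem:classical}
For every ordinal $\gamma$ there is a set $D$ of truth values with $D\subseteq2\rightarrow\gamma\in L$.
\end{lemma}

\begin{proof}
Let $\delta=\gamma^+\cup(\Ord\cap L_{\gamma^+})$ and assume $D_\delta\subseteq2$. For $\xi\in\gamma^+$, the ordinal $\hat\xi=\Ord\cap L_\xi$ lies in $\dd(L_\xi)$, and hence in $\delta$. We show $\hat\xi=\xi$ by induction. The inductive hypothesis gives $\xi\subseteq\hat\xi$, so $\hat\xi\notin\xi$. If $\xi\in\hat\xi$, then $\xi\in\dd(L_\eta)$ for some $\eta\in\xi$, whence $\eta\in\xi\subseteq\hat\eta=\eta$, which is impossible. Since $\xi\sim\hat\xi$, they are equal. In particular, $\gamma=\hat\gamma\in L$.
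\end{proof}

\begin{lemma}\label{lem:enum}
For an ordinal $\gamma$, there is a function $F$, $\Sigma$-definable from $\gamma$, whose domain is a set of ordinals and whose range includes $\LL_\gamma$.
\end{lemma}

\begin{proof}
Let $\theta=\gamma\cup\omega$. Order $\Ord\times\theta$ lexicographically by $\in$, and denote this transitive, well-founded relation by $\prec$. Let $G(a)=\{G(b):b\prec a\}$, so that $G(\xi,\eta)$ is the ordinal $\theta\cdot\xi+\eta$.

We show by induction on $a$ that $G(a)=G(b)$ implies $a=b$. By the inductive hypothesis, $a=\tuple{\xi_1,\eta_1}$ and $b=\tuple{\xi_2,\eta_2}$ have the same predecessors. If $\zeta\in\xi_1$, then $\tuple{\zeta,\eta_2}\prec b$, so $\zeta\in\xi_2$. By symmetry, $\xi_1=\xi_2$. Considering the predecessors $\tuple{\xi_1,\zeta}$ then gives $\eta_1=\eta_2$.

Now put $\#\varnothing=0$ and $\#(s^\frown\eta)=G((\#s)^+,\eta)$ for finite sequences from $\theta$. The latter value is inhabited and the successor operation is injective, so $\#$ is an injection into $\Ord$. Let $F$ send $\#(k,\beta_1,\ldots,\beta_n)$ to $\val\tuple{k,(\LL_{\beta_1},\ldots,\LL_{\beta_n})}$, for $k\in\omega$ and $\beta_i\in\gamma$.
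\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) We use induction on the ordinal $\gamma$. By the inductive hypothesis, $\gamma$ is included in a stage $A$. Let $\delta$ be an ordinal containing $\gamma$ and all ordinals in $A$, and obtain $\gamma^*$ from Proposition~\ref{prop:cover} with $D=D_\delta$. The set
\[y=\{\xi\in\gamma^*\cap A\cap\Ord:\LL_\xi\in\LL_\gamma\}\]
belongs to $\LL$, because the parameters $\gamma^*$, $A$ and $\LL_\gamma$ do. Clearly $\gamma\subseteq y$. Conversely, if $\xi\in y$, then $\xi\in\gamma$ or $D_\delta\subseteq2$. In the second case $\xi\in\gamma$ or $\gamma\subseteq\xi$ by Lemma~\ref{lem:linear}, and $\gamma\subseteq\xi$ would give $\LL_\xi\in\LL_\gamma\subseteq\LL_\xi$. Hence $\gamma=y\in\LL$.

(ii) For $D=D_{\alpha^+\cup\beta^+}$ we have $\neg\,D\subseteq2$. So Proposition~\ref{prop:cover} says that every subset of $\LL$ belongs to $\LL$, and $V=\LL$ follows by set induction. Infinity has not been used so far.

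(iv) By (i), $\LL$ contains all ordinals, including $\omega$, and therefore satisfies $\IKP$. So it contains every $L_\alpha$, and $L\subseteq\LL$. Likewise, $\gamma\in L$ implies $\LL_\gamma\in L$. Hence $\Ord\subseteq L$ implies $L=\LL$, and the converse is (i).

(iii) If $x\in\LL_\gamma$, take $D$ from Lemma~\ref{lem:classical}. Then $2\sim2\cup D$ implies $\gamma\in L$, and hence $x\in L$.

Conversely, fix $\alpha,\beta$. We prove by set induction that $x\in\LL$ whenever $\alpha\sim\beta\rightarrow x\in L$. This hypothesis passes to the members of $x$, so $x\subseteq\LL$. Applying Lemma~\ref{lem:stages} to $\{z\in\{x\}:\alpha\sim\beta\}$ gives $\gamma$ such that $\alpha\sim\beta\rightarrow x\in\LL_\gamma$. The function $F$ of Lemma~\ref{lem:enum} belongs to $\LL$ by (i). Let $\delta$ be an ordinal containing $\alpha$, $\beta$ and all members of $\dom F$, and put
\begin{gather*}
K=\{\xi\in\dom F:F(\xi)=x\},\qquad\mu=\{\eta\in\delta:\forall\xi\in K\ \eta\in\xi\},\\
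y=\bigcup\{F(\xi):\xi\in\dom F\land\xi=\mu\},\qquad D=D_\delta\cup\{\tv{\exists\zeta\in\xi\ \zeta\in K}:\xi\in\delta\}.
\end{gather*}
Since $\mu$ is an ordinal, $y\in\LL$.

Suppose that $D\subseteq2$. Then $\alpha\sim\beta$, so $K$ is inhabited. By set induction and the decidability of $\exists\zeta\in\xi\ \zeta\in K$, it has an $\in$-minimal member. By Lemma~\ref{lem:linear} this member is $\mu$, so $y=x$.

We have shown that $D\subseteq2\rightarrow y=x$. With $x^*$ from Proposition~\ref{prop:cover}, it follows that
\[x=\{z\in x^*:\tv{D\subseteq2}=1\rightarrow z\in y\}\in\LL.\qedhere\]
\end{proof}

\section{A Kripke model}

We now turn to Theorem~\ref{thm:model}, and work in $\mathrm{ZFC}$. To avoid confusion, we denote the levels of the classical constructible hierarchy by $\Lambda_\mu$. Let $\beta_0$ be least such that $\Lambda_{\beta_0}$ satisfies $\mathrm{ZF}^-$, that is, $\mathrm{ZF}$ with collection but without powerset. Fix a countable admissible set $M\ni\omega$ whose ordinal height $o(M)$ is at most $\beta_0$.

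Our model is the cumulative hierarchy, in the sense of Fourman \cite{fourman}, of sets acted on by a single idempotent. We code it with flat pairs, a device used for the constructible hierarchy by Boolos \cite{boolos}. Let $m_0=\varnothing$, $m_1=\{\{\varnothing\}\}$ and
\[[X,Y]=\{y\cup\{m_0\}:y\in X\}\cup\{y\cup\{m_1\}:y\in Y\}.\]
Recursively, a \emph{prename} is a set $[X,Y]$ where $X,Y$ are sets of prenames. Neither $m_i$ is a member of a prename, so a prename $x$ determines its components $x^0=X$ and $x^1=Y$. Put $x'=[x^1,x^1]$.

We call $x$ a \emph{name} if every $y\in x^0\cup x^1$ is a name with $y'\in x^1$. One should think of $x^0$ as the present members of $x$ and of $x^1$ as its later members. A name is \emph{stable} if $x'=x$; every $x'$ is stable. The \emph{height} of a name is $h(x)=\sup\{h(y)+1:y\in x^1\}$. Thus $h(x')=h(x)$, and members of $x^0$ also have height below $h(x)$. We note two properties of the coding:
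\begin{itemize}
\item For infinite $\mu$, a name $x$ lies in $\Lambda_{\mu+1}$ if and only if $x^0$ and $x^1$ do. This holds because $\Lambda_\mu$ is closed under adding and removing the elements $m_i$.
\item By induction, names of height less than $n<\omega$ lie in the finite set $\Lambda_{n+3}$.
\end{itemize}

Let $W$ be the set of names in $M$. Consider the Kripke model on the frame $\omega$ with domain $W$ at each node and transition map $x\mapsto x'$. All nodes force the same formulae. For a tuple $\bar a$, write $\bar a^{(0)}=\bar a$ and $\bar a^{(1)}=\bar a'$. Equality is identity, $\Vdash y\in x$ means $y\in x^0$, the symbols $\bot,\land,\lor,\exists$ are read classically, and
\begin{align*}
\Vdash(\varphi\rightarrow\psi)(\bar a)&\iff\text{for $i<2$, $\Vdash\varphi(\bar a^{(i)})$ implies $\Vdash\psi(\bar a^{(i)})$},\\
\Vdash\forall y\,\varphi(y,\bar a)&\iff\text{$\Vdash\varphi(y,\bar a^{(i)})$ for all $i<2$ and $y\in W$}.
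\end{align*}
Hence $\forall y\in x\ \varphi(y,\bar a)$ is forced exactly when $\varphi(y,\bar a^{(i)})$ is forced for all $i<2$ and $y\in x^i$. Also, $\neg\neg\varphi(\bar a)$ is forced exactly when $\varphi(\bar a')$ is.

The \emph{check name} $\check X$ is the stable name with $\check X^0=\{\check Y:Y\in X\}$. Let $\pi=[\varnothing,\{\varnothing\}]$, so that $\pi'=\check1$, and let $\Omega$ be the stable name with $\Omega^0=\{\check0,\pi,\check1\}$.

\begin{proposition}\label{prop:kripke}
The model forces $\IKP$, and forces that $\Omega$ and $\check2$ are incomparable ordinals. If $M\models\mathrm{ZF}^-$, it forces $\mathrm{IZF}^-$.
\end{proposition}

\begin{proof}
Extensionality holds because $x=[x^0,x^1]$. Set induction follows by induction on height, carried out for the parameters $\bar c$ and $\bar c'$ together. Empty set and strong infinity are witnessed by $\check0$ and $\check\omega$. For pairing, union and separation, take the names whose $i$th components are
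\[\{a^{(i)},b^{(i)}\},\qquad\bigcup_{y\in a^i}y^0,\qquad\{y\in a^i:{}\Vdash\varphi(y,\bar c^{(i)})\}.\]
If $\Vdash\forall x\in a\,\exists y\,\varphi(x,y,\bar c)$, then for $i<2$ collect a set $Y_i$ of names containing a witness to $\varphi(x,y,\bar c^{(i)})$ for each $x\in a^i$. Collection is witnessed by
\begin{equation}\label{eq:coll}
b=[Y_0,\ Y_1\cup\{y':y\in Y_0\cup Y_1\}].
\end{equation}
Being a name and forcing a given $\Delta_0$-formula are $\Delta_1$ over $M$, so admissibility suffices for the $\Delta_0$-schemes. Finally, the stable names $\Omega$ and $\check2$ are forced to be ordinals, they are distinct, and neither is in a component of the other.
\end{proof}

To obtain powerset together with strong collection, we add a form of Kreisel's modified realisability, with realisers taken from an ill-founded model.

\begin{proposition}\label{prop:real}
One can choose $M$ so that it contains a subset of $\omega$ outside $\Lambda_{o(M)}$, and so that every forced sentence $\exists\bar x\,\forall\bar y\,\delta$, with $\delta$ a $\Delta_0$-formula, is consistent with $\CZFP$.
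\end{proposition}

\begin{proof}
Consider Zermelo set theory with choice, together with $\mathrm{KP}$ and the existence of $\omega_1$ and of every $V_\xi$. This theory holds in $V_\kappa$ when $\kappa=\beth_\kappa$. By Gandy's basis theorem \cite{sacks}, every non-empty $\Sigma^1_1$ set of reals has a member $z$ with $\omega_1^z=\omega_1^{\mathrm{CK}}$. So the theory has a countable $\omega$-model $N$ whose well-founded part $M$ has height at most $\omega_1^{\mathrm{CK}}<\beta_0$. By the truncation lemma \cite[section II.8]{barwise}, $M$ is admissible. Note that
\begin{equation}\label{eq:wf}
\text{an element of $N$ whose members all lie in $M$ itself lies in $M$.}
\end{equation}
All ordinals of $M$ are countable in $N$. So $\nu=\omega_1^N$ is not in $M$, and by \eqref{eq:wf} neither is some $\xi<\nu$. In $N$, the set $\Lambda_\xi$ is countable and therefore omits some $r\subseteq\omega$. Then $r\in M\setminus\Lambda_{o(M)}$.

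Let $U\in N$ be the set of names in $V_\nu^N$, so that $W=U\cap M$, and fix a well-order of $U$ in $N$. Assign to each formula a non-empty set $\tau_\varphi\in N$, computing function spaces in $N$:
\begin{gather*}
\tau_{\text{atomic}}=\tau_\bot=\{0\},\qquad\tau_{\varphi\land\psi}=\tau_\varphi\times\tau_\psi,\qquad\tau_{\varphi\lor\psi}=\tau_\varphi\sqcup\tau_\psi,\\
\tau_{\exists y\varphi}=U\times\tau_\varphi,\qquad\tau_{\varphi\rightarrow\psi}=\tau_\psi^{2\times\tau_\varphi},\qquad\tau_{\forall y\varphi}=\tau_\varphi^{2\times U}.
\end{gather*}
We define externally when a member of $\tau_\varphi$ \emph{realises} $\varphi(\bar a)$, for $\bar a$ from $W$. Atomic formulae are realised when forced, $\bot$ is never realised, and the clauses for $\land$ and $\lor$ are the usual ones. Further,
\begin{itemize}
\item $\tuple{y,s}$ realises $\exists y\,\varphi(y,\bar a)$ if $y\in W$ and $s$ realises $\varphi(y,\bar a)$;
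\item $f$ realises $(\varphi\rightarrow\psi)(\bar a)$ if, for $i<2$, $f(i,s)$ realises $\psi(\bar a^{(i)})$ whenever $s$ realises $\varphi(\bar a^{(i)})$;
\item $f$ realises $\forall y\,\varphi(y,\bar a)$ if $f(i,y)$ realises $\varphi(y,\bar a^{(i)})$ for all $i<2$ and $y\in W$.
\end{itemize}
Extend priming to realisers, componentwise on pairs and by $f'(i,\cdot)=f(1,\cdot)$ on functions. This operation is in $N$ and takes realisers of $\varphi(\bar a)$ to realisers of $\varphi(\bar a')$. By the usual induction, each intuitionistic derivation yields a function in $N$ taking parameters and realisers of the assumptions to a realiser of the conclusion. When $\rightarrow$ or $\forall$ is introduced, these inputs are primed in the case $i=1$.

Call $\varphi$ \emph{faithful} if its realised instances are forced, and some function in $N$ supplies realisers for its forced instances. Faithful formulae are closed under $\land$, $\rightarrow$ and $\forall$. By induction they include all $\Delta_0$-formulae, since $N$ computes forcing for these, and so can choose a forced disjunct or a bounded witness. Consequently, every forced sentence $\exists\bar x\,\forall\bar y\,\delta$ is realised.

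It remains to realise the axioms. Extensionality is faithful. Empty set, pairing, union, strong infinity and $\Delta_0$-separation assert the existence of a set with a faithful property, and the witnesses in Proposition~\ref{prop:kripke} are given by functions in $N$. The same holds for powerset. Its witness has $i$th component $\{y:{}\Vdash y\subseteq a^{(i)}\}$, which is in $M$ by \eqref{eq:wf}.

For strong collection, a realiser of $\forall x\in a\,\exists y\,\varphi(x,y,\bar c)$ gives a function in $N$ assigning to each $i<2$ and $x\in a^i$ a name $y_{i,x}\in W$ and a realiser $s_{i,x}$ of $\varphi(x,y_{i,x},\bar c^{(i)})$. By \eqref{eq:wf}, the sets $Y_i=\{y_{i,x}:x\in a^i\}$ lie in $M$. Define $b$ by \eqref{eq:coll}. The $s_{i,x}$ give a realiser of $\forall x\in a\,\exists y\in b\ \varphi$. For $\forall y\in b\,\exists x\in a\ \varphi$, use the well-order to write a member of $b^j$ as $y_{j,x}$ or, if $j=1$, possibly as $y_{i,x}'$. Then use $x,s_{j,x}$ or $x',s_{i,x}'$ respectively.

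For set induction, let $f$ realise $\forall x\,(\forall y\in x\ \varphi(y,\bar c)\rightarrow\varphi(x,\bar c))$. By recursion on height in $N$, define $g(i,x)=f(i,x)(0,t)$, where
\[t(j,y)(k,0)=g\bigl(\max(i,j,k),y^{(k)}\bigr)\quad\text{if }y^{(k)}\in x^{\max(j,k)},\]
with a default value otherwise. External induction on height in $W$ shows that $g$ realises $\forall x\,\varphi(x,\bar c)$. Both constructions are uniform in $N$ in the given realiser and parameters. Finally, subset collection follows from powerset and strong collection \cite{ar}.
\end{proof}

\section{The levels of \texorpdfstring{$L$}{L} in the model}

We shall show that a name which is forced to lie in $L$ is classically constructible. The bound $\beta_0$ enters through the following folklore lemma.

\begin{lemma}\label{lem:pd}
For $\mu<\beta_0$, every member of $\Lambda_\mu$ is definable in $\Lambda_\mu$ without parameters.
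\end{lemma}

\begin{proof}
This is clear for $\mu\leq\omega$. It passes from $\mu$ to $\mu+1$ because $\Lambda_\mu$ is the $\subseteq$-largest member of $\Lambda_{\mu+1}$. For a limit $\mu>\omega$, the definable elements form an elementary substructure $H$ of $\Lambda_\mu$. Each earlier level has its satisfaction relation in $\Lambda_\mu$, and so is countable there by the inductive hypothesis. Hence $H$ is transitive, and $H=\Lambda_\nu$ for some $\nu\leq\mu$ by condensation. If $\nu<\mu$, then $\Lambda_\nu$ and its definable subsets witness in $\Lambda_\mu$ all instances of collection and separation with parameters in $\Lambda_\nu$. By elementarity $\Lambda_\nu\models\mathrm{ZF}^-$, contradicting $\nu<\beta_0$.
\end{proof}

Recursively, call a name $x$ \emph{tight} if all members of $x^0$ are tight and priming maps $x^0$ onto the set of stable members of $x^1$. By induction on height, tight names $x,y$ with $x'=y'$ are equal.

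Let $T(x)$ be the least set that includes $x^0$ and includes $y^0$ for each of its members $y$. Note that $y\in T(x)$ implies $y'\in T(x')$. Let $Q$ be the countable set of names in $\Lambda_{\beta_0}$, and for $x\in Q$ let $\rho(x)$ be the least $\mu$ with $x\in\Lambda_{\mu+1}$. We define a quasi-order on $Q$ recursively by letting $x\preceq y$ when
\begin{enumerate}
\item[(Q1)] $\rho(x)\leq\rho(y)$;
\item[(Q2)] if $y$ is tight, then so is $x$;
\item[(Q3)] $\forall u\in T(x)\,\exists v\in T(y)\ u\preceq v$;
\item[(Q4)] $\forall u\in T(x')\,\exists v\in T(y')\ u\preceq v$.
\end{enumerate}
Write $x<y$ for $x\in T(y)$. This is a well-founded strict partial order contained in $\preceq$.

We need some of Nash-Williams' theory of better-quasi-orders. An \emph{array} in $Q_0\subseteq Q$ is a Borel map $f:[H]^\omega\rightarrow Q_0$, where $H\subseteq\omega$ is infinite and $Q_0$ is discrete. It is \emph{bad} if $f(Z)\not\preceq f(Z^-)$ for all $Z$, where $Z^-=Z\setminus\{\min Z\}$. We write $g\leq f$ or $g<f$ if $\dom g\subseteq\dom f$ and the respective inequality holds at every point of $\dom g$.

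\begin{fact}
Every finite Borel colouring of $[H]^\omega$ is constant on $[H_1]^\omega$ for some infinite $H_1\subseteq H$ \cite{gp}. For every bad array $f$ in $Q_0$ there is a bad array $g\leq f$ in $Q_0$ that is minimal, in the sense that no array $g_1<g$ in $Q_0$ is bad \cite{simpson}.
\end{fact}

\begin{lemma}\label{lem:wqo}
The relation $\preceq$ is a well-quasi-order. Thus every $X\subseteq Q$ has a finite subset $X_0$ such that each member of $X$ is $\preceq$-above a member of $X_0$.
\end{lemma}

\begin{proof}
A bad sequence $(x_n)$ gives the bad array $Z\mapsto x_{\min Z}$, so it suffices to rule out bad arrays. Given a bad array $f$, we can shrink its domain so that the same one of (Q1)--(Q4) fails for every pair $f(Z),f(Z^-)$. It cannot be (Q1), by well-foundedness. It cannot be (Q2), as $f(Z^-)$ would be both tight and not tight. If it is (Q3), choose the first counterexample $u\in T(f(Z))$ in a fixed enumeration of $Q$; this defines a bad array $f_1<f$. If it is (Q4), then $f':Z\mapsto f(Z)'$ is bad. Applying this to a minimal bad array, we see that
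\begin{equation}\label{eq:bad}
\text{for every bad array $f$ there is $g\leq f$ such that $g'$ is bad.}
\end{equation}

So if there is a bad array, there is one in the set $Q_0$ of stable names in $Q$. Take such an $f$ which is minimal in $Q_0$. For stable names (Q3) and (Q4) coincide, so there is a bad array $f_1<f$ in $Q$. By \eqref{eq:bad}, take $g\leq f_1$ with $g'$ bad. Then $g(Z)\in T(f(Z))$, and hence $g(Z)'\in T(f(Z)')=T(f(Z))$. So $g'<f$, contradicting minimality.
\end{proof}

\begin{lemma}\label{lem:tame}
For $\omega\leq\mu<\beta_0$, the restrictions to $\Lambda_\mu$ of the following relations are definable over $\Lambda_\mu$: $x$ is a name; $x=\check X$; $x$ is tight; $u\in T(x)$; $\rho(x)\leq\rho(y)$; $x\preceq y$.
\end{lemma}

\begin{proof}
The relations $y\in x^i$ and $y=x'$ are $\Delta_0$, and $\Lambda_\mu$ is closed under priming. For a name $x\in\Lambda_{\nu+1}$, the sets $T(x)$ and $T(x')$ are included in $\Lambda_\nu$. Hence each relation, apart from the comparison of $\rho$, has a first-order recursion clause which determines it on $\Lambda_{\nu+1}$ from its restriction to $\Lambda_\nu$ and from relations earlier in the list.

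We use induction on $\mu$. If $\mu=\nu+1$, we use $\Lambda_\nu$ as a parameter and apply the clauses once; all new elements have $\rho=\nu$. If $\mu$ is a limit, the sequence $(\Lambda_\nu)_{\nu<\mu}$ is definable over $\Lambda_\mu$, which deals with $\rho$. The restriction of any of the other relations to $\Lambda_\nu$ is a member of $\Lambda_\mu$, and is defined there as the unique relation on $\Lambda_\nu$ obeying its clause.
\end{proof}

Call $A\in W$ a \emph{level} if $\Vdash\exists\alpha\in\Ord\ A=L_\alpha$. Then $A'$ is also a level, and $A$ is forced to be transitive. Write $A\Vdash\varphi$ if the relativisation of $\varphi$ to $A$ is forced. For a formula $\varphi$ and a possibly empty tuple $\bar a$ from $A^0$, let $\varphi[A,\bar a]$ be the name with $i$th component
\[\{y\in A^i:A^{(i)}\Vdash\varphi(y,\bar a^{(i)})\},\]
and let $\Df(A)$ be the set of all such names. The natural numbers of the model are standard, and $\IKP$ proves the Tarski biconditional for each formula. So $\Vdash x\in\dd(A)$ if and only if $x\in\Df(A)$.

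For levels $C,A$, write $C\lhd A$ if $\Vdash\dd(C)\subseteq A$. This implies $C'\lhd A'$, $C^i\subseteq A^i$ and $h(C)<h(A)$. The definition of the hierarchy gives
\[A^0=\bigcup_{C\lhd A}\Df(C).\]
Put $g(A)=\sup\{h(C)+1:C\lhd A\}$. Members of $A^0$ have height below $g(A)$, and $g(A)\leq h(A)$, with equality if $A$ is stable. We use the following terms relative to a level $A$.
\begin{itemize}
\item A relation is \emph{simple} if it is definable over $\Lambda_{\max(\omega,h(A))}$. Let $F(A)$ be the set of names $x$ such that $x^i$ is a simple subset of $A^i$ for $i<2$.
\item A relation on $A^0$ is \emph{visible} if it has the form $\{\bar y:A\Vdash\varphi(\bar y,\bar a)\}$ with $\bar a$ from $A^0$.
\item $A$ is \emph{elementary} if $A'\Vdash\varphi(\bar a')$ implies $A\Vdash\varphi(\bar a)$, for all $\varphi$ and all $\bar a$ from $A^0$.
\end{itemize}
Finally, a name $u$ \emph{represents} a set $X$ if $u'=\check X$.

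\begin{proposition}\label{prop:levels}
Every level $A$ has the following properties.
\begin{enumerate}
\item[(a)] $A^0\subseteq\Lambda_{\max(\omega,g(A))}$, and $A^0$ is simple and $\preceq$-downward closed in $Q$.
\item[(b)] The sets represented by members of $A^0$ are exactly the members of $\Lambda_{g(A)}$.
\item[(c)] If $A$ is stable, then every simple relation on $A^0$ that is closed under $\bar y\mapsto\bar y'$ is visible without parameters.
\item[(d)] Every simple relation on $A^0$ is visible.
\item[(e)] If $A$ is not elementary, then $\Df(A)=F(A)$. If $A$ is elementary, then $\Df(A)$ consists of the tight members of $F(A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $h(A)$, treating the stable levels of each height first.

\emph{Proof of} (a). The inclusion follows from (e) for the levels $C\lhd A$. Suppose that $x\preceq y\in\Df(C)$ with $C\lhd A$. By transitivity, $T(y)\subseteq C^0$ and $T(y')\subseteq C^1$. So $x^i\subseteq C^i$, by (Q3), (Q4) and (a) for $C$ and $C'$. Then $x\in F(C)$ by (Q1), and $x\in\Df(C)$ by (Q2) and (e). Thus $A^0$ is downward closed.

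By Lemma~\ref{lem:wqo}, a name in $\Lambda_{\max(\omega,h(A))}$ now lies outside $A^0$ exactly when it is above one of finitely many fixed names in that set. So $A^0$ is simple by Lemma~\ref{lem:tame}.

\emph{Proof of} (b). Let $C\lhd A$ and $\mu=h(C)$. It suffices to show that the members of $\Df(C)$ represent exactly the sets in $\Lambda_{\mu+1}$. By (b) for $C'$, the check names in $C^1$ are the $\check Y$ with $Y\in\Lambda_\mu$. If $u\in\Df(C)$ represents $X$, then $X=\{Y\in\Lambda_\mu:\check Y\in u^1\}$. This lies in $\Lambda_{\mu+1}$, trivially if $\mu$ is finite, and otherwise by (e) and Lemma~\ref{lem:tame}. Conversely, let $X\in\Lambda_{\mu+1}$. By (c), some parameter-free $\varphi$ defines $\{\check Y:Y\in X\}$ in $C'$. Then $\varphi[C]$ represents $X$.

\emph{Proof of} (c) \emph{and} (d). We begin with two easy cases. If $A$ is not stable and $g(A)$ is finite, then $A^0$ is finite and (d) is trivial.

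Suppose that $A$ is stable and $\pi\notin A^0$. Every non-empty level $C$ has $\varnothing\in C^1$, and so $\pi\in F(C)$. By (e), all $C\lhd A$ are therefore elementary, and all members of $A^0$ are tight. For $y\in A^0$, both $y$ and $y'$ are tight, so $y=y'$. Thus $A^0$ consists of check names. By (b), forcing in $A$ is then classical truth in $\Lambda_{h(A)}$, and (c) and (d) follow from Lemmas~\ref{lem:pd} and~\ref{lem:tame}.

In the remaining cases, let $\mathcal V$ consist of all visible relations if $A$ is not stable, and of those visible with $\pi$ as the only parameter if $A$ is stable. This family contains equality and $y\in x^0$, and is closed under intersections and projections. It is also closed under complements. If $A$ is elementary, use $\neg\varphi$. Otherwise use $\varphi\rightarrow\sigma$, where $\sigma$ is a sentence with parameters that is not forced in $A$ but is forced in $A'$ after priming. For stable $A$, we take $\sigma$ to be $\exists z\ z\in\pi$. Hence $\mathcal V$ is closed under classical first-order definitions over $A^0$.

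If $A$ is stable and $\varphi(\bar y,\pi)$ defines $R$, consider the parameter-free formula
\[\psi(\bar y):\qquad\forall q\,\bigl(\neg\neg\,q=1\rightarrow q=1\lor\varphi(\bar y,q)\bigr).\]
The only names $q$ with $q'=\check1$ are $\pi$ and $\check1$, so $\psi$ defines $\{\bar y:\bar y\in R\text{ and }\bar y'\in R\}$. Thus both (c) and (d) will follow once we show that every simple relation on $A^0$ lies in $\mathcal V$. Moreover, the formula $\neg\neg\psi$ shows that
\begin{equation}\label{eq:prime}
\text{if $A$ is stable and $R\in\mathcal V$, then }\{\bar y:\bar y'\in R\}\in\mathcal V.
\end{equation}
If $A$ is stable of finite height, then each singleton $\{z\}\subseteq A^0$ is in $\mathcal V$ by induction on $h(z)$, since $y=z$ says that $y^0=z^0$ and $(y')^0=z^1$. This finishes that case, so assume from now on that $g(A)$ is infinite.

We claim that definitions in $\mathcal V$ may use variables $X,Y$ ranging over $\Lambda_{g(A)}$, handled through their representatives, together with all simple relations between them. If $A$ is not stable, then by (c) for $A'$ and double negation, $\{\bar y:\bar y'\in R\}\in\mathcal V$ for every simple set $R$ of stable tuples from $A^1$. This proves the claim. It also allows us to use the relation ``$X$ is a name and $y^1=X^1$''.

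If $A$ is stable, then $u$ represents a set if and only if $A$ forces
\[\neg\neg\exists c\,\bigl(u\subseteq c\land c\text{ is transitive}\land\forall v,w\in c\,(v\in w\lor\neg\,v\in w)\bigr).\]
Indeed, the check names of the sets $\Lambda_\mu$ with $\mu<h(A)$ provide witnesses. Conversely, a witness $c$ can be taken stable by priming, and then all members of $c^0$ are check names by induction on height. By \eqref{eq:prime}, equality and membership between represented sets are in $\mathcal V$. The claim now follows from (b) and Lemma~\ref{lem:pd}.

Since $A^0\subseteq\Lambda_{g(A)}$, it only remains to show that the relation $y=X$, between $y\in A^0$ and $X\in\Lambda_{g(A)}$, is in $\mathcal V$. We give the argument for stable $A$. If $A$ is not stable, omit the variable $z$ and everything said about it below, and replace each condition $E_1(\,\cdot\,,y',X)$ by $y^1=X^1$.

From now on $X$ ranges over names. For $I\subseteq A^0\times\Lambda_{g(A)}$, let $E_i(I,y,X)$ say that $y^0\subseteq\dom I$ and that the image of $y^0$ under $I$ is $X^i$. For $w\in A^0$, let $R_w(y,X)$ say that $\Vdash\tuple{y,u}\in w$ for some $u\in A^0$ representing $X$, and put
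\[I_w(y,X)\iff R_w(y,X)\text{ and }\bigl(X'=X\text{ or not }R_w(y,X')\bigr).\]
Call $(w,z)$ \emph{good} if $I_w(y,X)$ always implies $E_0(I_w,y,X)$ and $E_1(I_{z'},y',X)$. Define
\begin{align*}
J_0(y,X)&\iff\exists w,z\,\bigl((w,z)\text{ and }(z',z')\text{ are good, and }I_w(y,X)\bigr),\\
J_{k+1}(y,X)&\iff E_0(J_k,y,X)\text{ and }E_1(J_k,y',X).
\end{align*}
These relations are in $\mathcal V$ by \eqref{eq:prime}, because priming does not change the set that a name represents. Each of them implies $y=X$. For $J_0$ this follows by induction on $h(y)$, first for $I_{z'}$ and then for $I_w$, and it passes from $J_k$ to $J_{k+1}$.

Let $K_j$ be the set of $y_0\in A^0$ for which there are $y_1,\ldots,y_j\in A^0$ with $y_i\in y_{i+1}^0$ for all $i<j$. We show that $K_6\subseteq\dom J_0$. Given $y\in K_6$, follow its chain downwards to find levels $C_1\lhd\cdots\lhd C_6\lhd A$ with $y\in C_1^0$. Write $C=C_1$ and $B=C_4$. Then
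\[C^0\cup C^1\subseteq\Lambda_{h(C)+3}\subseteq\Lambda_{g(B)}.\]
In the model, ordered pairs of members of $B$ belong to $C_6$. So every binary relation definable over $B$ belongs to $\dd(C_6)$, and hence to $A$. The same holds for $B'$ when $A$ is stable.

Apply (d) for $B$ to the simple relation $\{(v,u)\in C^0\times B^0:u'=\check v\}$. Using (b), we obtain $w\in A^0$ such that $R_w$, and hence $I_w$, is the identity on $C^0$. Apply (c) for $B'$ to
\[\{(v,\check X):X\in C^1,\ v\in\{X,X'\}\}.\]
We obtain a stable $z\in A^0$ such that $R_z(v,X)$ holds exactly when $X\in C^1$ and $v\in\{X,X'\}$. Then $I_z$ is the identity on $C^1$. By transitivity of $C$, both $(w,z)$ and $(z,z)$ are good. So $y\in\dom J_0$.

If $y\in K_j$, then $y^0\subseteq K_{j+1}$. For stable $A$ we also have $y'\in K_j$, and so $y^1\subseteq K_{j+1}$. Hence $K_{6-k}\subseteq\dom J_k$ for $k\leq6$, and $J_6$ is the identity on $K_0=A^0$. This proves (c) and (d).

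\emph{Proof of} (e). Since $A^0$ and $A^1$ are simple, so is forcing in $A$ and $A'$ for each fixed formula. Thus $\Df(A)\subseteq F(A)$. Given $x\in F(A)$, let $\varphi$ define $x^0$ in $A$, by (d), and let $\psi$ define $x^1$ in $A'$ without parameters, by (c). If $A$ is not elementary, take $\sigma$ as above. Then $(\sigma\lor\varphi)\land(\sigma\rightarrow\psi)$ defines $x$.

Suppose that $A$ is elementary. Each stable $z\in A^1$ is defined in $A'$ by a parameter-free formula $\chi$, by (c). Elementarity for $\exists y\,\chi(y)$ gives $y\in A^0$ with $y'=z$. Elementarity also gives $v^0=\{y\in A^0:y'\in v^1\}$ for each $v\in\Df(A)$. Since $A^0\subseteq\Df(A)$ by transitivity, induction on height shows that all members of $\Df(A)$ are tight. Finally, if the given $x$ is tight, then $x$ and $\psi[A]$ are tight names with the same second component, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
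Suppose that $M$ contains a set $r\subseteq\omega$ outside $\Lambda_{o(M)}$. Let $\delta_n$ and $\gamma$ be the stable names with
\[\delta_n^0=\{\pi\}\cup\{\check k:k<n+2\},\qquad\gamma^0=\{\pi\}\cup\{\check k:k<\omega\}\cup\{\delta_n:n\in r\}.\]
The model forces that $\check r\subseteq\omega$ and that $\gamma$ is an ordinal. Neither name lies in the admissible set $\Lambda_{o(M)}$, since $r$ can be recovered from each. By Proposition~\ref{prop:levels}(a), neither is forced to belong to $L$. As both names are stable, $\neg\,\check r\in L$ and $\neg\,\gamma\in L$ are forced. Together with $\Omega\perp\check2$, this shows that the statement in the theorem is forced.

For $\mathrm{IZF}^-$, apply Proposition~\ref{prop:kripke} to the model $M=\Lambda_{\beta_0}[r]$ of $\mathrm{ZF}^-$, where $r$ is Cohen generic over $\Lambda_{\beta_0}$. For $\CZFP$, note that membership in $L$ is $\Sigma_1$. So the statement is equivalent over $\IKP$ to one of the form $\exists\bar x\,\forall\bar y\,\delta$, and Proposition~\ref{prop:real} applies. In both cases, $V=\LL$ follows by Theorem~\ref{thm:main}(ii).
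\end{proof}

\section{A closing remark}

The description of $\LL$ in Theorem~\ref{thm:main}(iii) also shows that the hypothesis of part (ii) is necessary as soon as some set lies outside $L$.

\begin{corollary}[$\IKP$]
Suppose that $\neg\,x\in L$ for some set $x$. Then $V=\LL$ if and only if there are two incomparable ordinals.
\end{corollary}

\begin{proof}
If $x\in\LL$, there are ordinals $\alpha,\beta$ with $\alpha\sim\beta\rightarrow x\in L$, and so $\alpha\perp\beta$. The converse is Theorem~\ref{thm:main}(ii).
\end{proof}

Theorem~\ref{thm:main} holds in every extension of $\IKP$. Theorem~\ref{thm:model}, however, needs a ground model whose constructible levels are all pointwise definable. It does not cover theories that have both exponentiation and full separation, such as $\mathrm{IZF}$ or $\mathrm{CZF}$ with full separation. For those theories, what we have proved about $L$ is that it contains all ordinals exactly when it coincides with $\LL$.

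\begin{thebibliography}{99}

\bibitem{ar} P.~Aczel and M.~Rathjen, \emph{Constructive set theory}, book draft, 2010.

\bibitem{barwise} J.~Barwise, \emph{Admissible sets and structures}, Springer, 1975.

\bibitem{boolos} G.~Boolos, \emph{On the semantics of the constructible levels}, Zeitschrift f\"ur mathematische Logik und Grundlagen der Mathematik 16 (1970), 139--148.

\bibitem{fourman} M.~P. Fourman, \emph{Sheaf models for set theory}, Journal of Pure and Applied Algebra 19 (1980), 91--101.

\bibitem{friedman} H.~Friedman, \emph{Classically and intuitionistically provably recursive functions}, in Higher set theory, Lecture Notes in Mathematics 669, Springer, 1978, 21--27.

\bibitem{gp} F.~Galvin and K.~Prikry, \emph{Borel sets and Ramsey's theorem}, Journal of Symbolic Logic 38 (1973), 193--198.

\bibitem{lub93} R.~S. Lubarsky, \emph{Intuitionistic $L$}, in Logical methods, Birkh\"auser, 1993, 555--571.

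\bibitem{lub02} R.~S. Lubarsky, \emph{IKP and friends}, Journal of Symbolic Logic 67 (2002), 1295--1322.

\bibitem{mr} R.~Matthews and M.~Rathjen, \emph{Constructing the constructible universe constructively}, Annals of Pure and Applied Logic 175 (2024), article 103392.

\bibitem{sacks} G.~E. Sacks, \emph{Higher recursion theory}, Springer, 1990.

\bibitem{simpson} S.~G. Simpson, \emph{Bqo theory and Fra\"iss\'e's conjecture}, chapter 9 of R.~Mansfield and G.~Weitkamp, Recursive aspects of descriptive set theory, Oxford University Press, 1985.

\bibitem{wang25} S.~Wang, \emph{Antichain of ordinals in intuitionistic set theory}, arXiv:2510.18859, 2025.

\bibitem{wang26} S.~Wang, \emph{An equiconsistency proof for $\mathrm{CZF}+V=L$}, arXiv:2602.13917, 2026.

\end{thebibliography}

\end{document}
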